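\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\prob}{\mathbf P}
\newcommand{\ev}{\mathbf E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[Stationary Hastings--Levitov]{Stationary Hastings--Levitov: a short proof of existence, uniqueness and tight particle sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
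Berger, Procaccia and Turner proved that the stationary Hastings--Levitov process SHL$(0)$ is well defined and that the sizes of its particles are tight. We give a short, self-contained proof. The process is constructed pathwise from the Schwarz--Pick lemma. Tightness follows by induction from one pointwise inequality for the slit map. The argument also gives a stronger conclusion: at every time, the length of the arriving particle has second moment at most $16$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The models of Hastings and Levitov \cite{HL} describe a growing planar cluster by composing conformal maps, one for each particle. In the simplest of them, HL$(0)$, the maps are independent rotations of a fixed slit map of the exterior of the disk. Independence makes the model tractable \cite{RZ,NT}. However, each particle is distorted by all the earlier maps, and its typical size grows exponentially with time. In Diffusion Limited Aggregation (DLA), by contrast, all particles have the same size.

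Motivated by Meakin's simulations of DLA on a long fiber \cite{Meakin}, Berger, Procaccia and Turner \cite{BPT} introduced SHL$(0)$. Here slits are attached to the boundary of the upper half-plane at the points of a space-time Poisson process. Infinitely many slits arrive in every time interval, and their effects are not absolutely summable. The central result of \cite{BPT} is that the process is nevertheless well defined, and that its particle sizes are tight without any normalization. Later work treats approximation by a process on a cylinder \cite{PZ}, fluctuations of the interface \cite{BP}, and convergence to the Brownian web \cite{CLPZ}.

The proof in \cite{BPT} is the only one we know of. (That paper also reports a partial construction through the Loewner equation in the thesis of Kagan.) Existence is obtained there from mean-square estimates for truncated compositions and their derivatives, using stopping times, Gronwall's lemma and distortion bounds. Tightness requires a law of large numbers for the height, an estimate for products of derivatives conditioned on linear growth of the height, almost sure differentiability on the boundary, and a further distortion argument.

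\subsection{Overview of results}

We prove the following theorem. The definitions are in Section \ref{sec:def}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The $\mathrm{SHL}(0)$ process and the backward $\mathrm{SHL}(0)$ process exist and are unique. Almost surely they are the limits of the finite compositions $F^n$ and $\tilde F^n$, uniformly on compact subsets of $[0,\infty)\times\HH$. For the backward process this uniform convergence also holds in mean square.
\item[(ii)] For every $t>0$, the particle $\Pi_t$ arriving at time $t$ satisfies $\ev[\length(\Pi_t)^2]\le 16$. In particular,
\[
\sup_{t>0}\prob\big(\diam(\Pi_t)>M\big)\le \frac{16}{M^2}\qquad\text{for all }M>0 .
\]
\end{enumerate}
\end{theorem}

This contains Theorems 3.1, 4.3 and 5.6 of \cite{BPT}, in the numbering of the arXiv version. The subsequent results of \cite{BPT} on trees and their scaling limits are not treated here. We take from \cite{BPT} the definitions and the truncation to a finite window, but use none of its results.

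The proof rests on two observations. First, a slit at a distant point $x$ acts as the real translation by $1/(2x)$, up to a summable error $O(x^{-2})$. Slit maps do not increase hyperbolic distances, so these errors at worst add up. This gives the deterministic comparison of Section \ref{sec:compare}, from which we derive uniqueness in Section \ref{sec:unique} and existence in Section \ref{sec:construct}. Adding up errors by the Schwarz--Pick lemma is a standard device for compositions of holomorphic self-maps; see for example Christodoulou and Short \cite{CS} and Abate and Short \cite{AS}.

Second, there is an explicit weight $\psi\ge1$, equal to $4/y$ for small $y$, such that $|f'|^2\psi(\Im f)$ does not increase on average when $f$ is followed by a random slit map. Hence $\ev|F_t'(iy)|^2\le 4/y$ for $y\le1$, and the square root of this bound is integrable along the slit. This is done in Section \ref{sec:size}, which uses only Lemma \ref{lem:slit}(i) and the convergence $F^n\to F$. Weighted powers of the derivative are familiar from the derivative estimates of Rohde and Schramm for SLE \cite{RS}. For SHL$(0)$, the closest earlier moment bound we know is that of Berger and Procaccia \cite[Lemma 5.1]{BP}, who extract from the argument of \cite{BPT} that $\ev|F_t'(i\log t)|^2$ stays bounded.

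\subsection{Open problems and questions}

The proof leaves two questions unanswered.

\begin{question}
For which $p>2$ is $\sup_t\ev[\length(\Pi_t)^p]$ finite?
\end{question}

\begin{question}
Lemma \ref{lem:pointwise} uses the algebraic form of the slit map. Is there a suitable weight for other particle shapes, such as disks?
\end{question}

\section{Definition of the process}\label{sec:def}

Let $\HH=\{z:\Im z>0\}$. Let $\CZ$ be the set of injective holomorphic maps $\HH\to\HH$, with the topology of locally uniform convergence. The slit map $\varphi(z)=\sqrt{z^2-1}$ takes $\HH$ conformally onto $\HH\setminus(0,i]$. We write
\[
g(z)=\varphi(z)-z,\qquad \varphi_x(z)=x+\varphi(z-x)=z+g(z-x)\quad(x\in\R).
\]

Let $A$ be a Poisson process of intensity $1$ on $(0,\infty)\times\R$. A point $(s,x)\in A$ has time $s$ and position $x$. Almost surely the times are distinct and no position is $0$. Put
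\[
A_t=\{(s,x)\in A: s\le t\},\qquad A_{t,n}=\{(s,x)\in A_t:|x|\le n\}\quad(n=0,1,2,\dots).
\]
Let $\CF_{s,t}$ be the completed $\sigma$-algebra generated by $A_t\setminus A_s$.

\begin{definition}\label{def:forward}
An SHL$(0)$ process is the law of a pair $(A,F)$, where $F:[0,\infty)\to\CZ$ is c\`adl\`ag, $F_0$ is the identity, $F_s^{-1}\circ F_t$ is $\CF_{s,t}$-measurable whenever $s<t$, and almost surely
\begin{equation}\label{eq:forward}
F_t(z)=z+\lim_{n\to\infty}\sum_{(s,x)\in A_{t,n}}\big[F_{s-}(\varphi_x(z))-F_{s-}(z)\big]\qquad\text{for all }t\ge0,\ z\in\HH .
\end{equation}
\end{definition}

To define the particle arriving at a given time $t>0$, add the point $(t,0)$ to $A$, let $\hat F$ be the resulting process, and set $\Pi_t=\hat F_{t-}(\HH)\setminus\hat F_t(\HH)$.

\subsection{Time reversal}

Composing the slit maps in the opposite order leads to a second process.

\begin{definition}\label{def:backward}
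A backward SHL$(0)$ process is the law of a pair $(A,\tilde F)$, where $\tilde F:[0,\infty)\to\CZ$ is c\`adl\`ag, $\tilde F_0$ is the identity, $\tilde F_t\circ\tilde F_s^{-1}$ (continued analytically to $\HH$) is $\CF_{s,t}$-measurable whenever $s<t$, and almost surely
\begin{equation}\label{eq:backward}
\tilde F_t(z)=z+\lim_{n\to\infty}\sum_{(s,x)\in A_{t,n}}g\big(\tilde F_{s-}(z)-x\big)\qquad\text{for all }t\ge0,\ z\in\HH .
\end{equation}
\end{definition}

If $H:[0,T]\to\CZ$ is c\`adl\`ag, then the maps $H_s$ and $H_{s-}$ form a compact subset of $\CZ$. On any compact subset of $\HH$, their values therefore lie in a compact subset of $\HH$, and their first two derivatives are bounded uniformly in $s$.

\subsection{Finite compositions}

Let $x_1,\dots,x_k$ be the positions of the points of $A_{t,n}\setminus A_{s,n}$, listed by increasing time. Define
\[
F^n_{s,t}=\varphi_{x_1}\circ\cdots\circ\varphi_{x_k},\qquad
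\tilde F^n_{s,t}=\varphi_{x_k}\circ\cdots\circ\varphi_{x_1},
\]
and abbreviate $F^n_t=F^n_{0,t}$, $\tilde F^n_t=\tilde F^n_{0,t}$. For $n=0$ all these maps are the identity.

The next lemma collects what we need about a single slit. Its proof, a few lines of algebra, is in Appendix \ref{app:slit}.

\begin{lemma}\label{lem:slit}
\leavevmode
\begin{enumerate}
\item[(i)] Let $z\in\HH$, $y=\Im z$ and $v=\Im\varphi(z)$. Then
\begin{equation}\label{eq:identities}
\Re\varphi(z)=\frac yv\Re z,\qquad |g(z)|^2=\frac{v-y}{v+y}.
\end{equation}
Moreover $y<v<y+1$ and $|g(z)|\le 1\wedge|z|^{-1}$.
\item[(ii)] For each compact $K\subset\HH$ there is $C<\infty$ such that, for $z,w\in K$ and real $x\ne0$,
\begin{equation}\label{eq:far}
\Big|g(z-x)-\frac1{2x}\Big|\le\frac C{x^2},\qquad |g(z-x)-g(w-x)|\le\frac{C|z-w|}{x^2}.
\end{equation}
Also $|g(z-x)|\le C(1\wedge|x|^{-1})$.
\end{enumerate}
\end{lemma}

\section{Comparison of finite compositions}\label{sec:compare}

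Fix $T>0$. The construction depends on the Poisson process only through the quantities
\[
\eta_n=\sum_{(s,x)\in A_T\setminus A_{T,n}}\frac1{x^2}
+\sup_{m\ge l\ge n}\ \sup_{t\le T}\bigg|\sum_{(s,x)\in A_{t,m}\setminus A_{t,l}}\frac1x\bigg|,
\qquad
V_n=1+\sum_{(s,x)\in A_{T,n}}\Big(1\wedge\frac1{|x|}\Big).
\]

\begin{lemma}\label{lem:eta}
Almost surely $\eta_0<\infty$ and $\eta_nV_n\to0$. In particular $\eta_n\to0$.
\end{lemma}

\begin{proof}
Fix $n\ge1$, and for $m\ge n$ let $S^m_t$ be the sum of $1/x$ over $A_{t,m}\setminus A_{t,n}$. Since $1/x$ is odd, this is a martingale in $t$ and also in $m$, and $\ev|S^m_T|^2\le 2T/n$. Apply Doob's inequality to the submartingale $m\mapsto\sup_{t\le T}|S^m_t|$, and then in $t$. This gives $\ev\sup_{m}\sup_{t\le T}|S^m_t|^2\le32T/n$. Hence $\ev\eta_n=O(n^{-1/2})$, while $\ev V_n=1+2T(1+\log n)$.

By Cauchy--Schwarz, $\sum_k\ev(\eta_{2^k}V_{2^{k+1}})^{1/2}<\infty$. As $\eta_n$ is nonincreasing and $V_n$ is nondecreasing, $\eta_nV_n\to0$ almost surely. Finally $\eta_0<\infty$, because $\eta_1<\infty$ and $A_{T,1}$ is finite.
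\end{proof}

The following estimate is deterministic.

\begin{proposition}\label{prop:compare}
Suppose that $\eta_0<\infty$, and let $K\subset\HH$ be compact. There are a compact set $K'\subset\HH$ and $C<\infty$, depending only on $K$ and $\eta_0$, such that
\[
F^n_{s,t}(z)\in K'\qquad\text{and}\qquad |F^m_{s,t}(z)-F^n_{s,t}(z)|\le C\eta_n
\]
for all $m\ge n\ge0$, $0\le s\le t\le T$ and $z\in K$. The same holds for $\tilde F$.
\end{proposition}

\begin{proof}
Let $\rho$ be the hyperbolic distance on $\HH$, with length element $|dz|/\Im z$. By the Schwarz--Pick lemma, holomorphic maps $\HH\to\HH$ do not increase $\rho$. Put $y_0=\min_K\Im z$. Points with imaginary part at least $y_0$ satisfy $\rho(z,w)\le|z-w|/y_0$.

List the positions of the slits in $F^m_{s,t}$ as $x_1,\dots,x_k$, now in the order in which they act on $z$. Starting from $z_0=z$ and $\ell_0=0$, set
\[
(z_j,\ell_j)=
\begin{cases}
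\big(\varphi_{x_j}(z_{j-1}),\ \ell_{j-1}\big)&\text{if }|x_j|\le n,\\
\big(z_{j-1},\ \ell_{j-1}+\frac1{2x_j}\big)&\text{if }|x_j|>n,
\end{cases}
\qquad w_j=z_j+\ell_j .
\]
Then $z_k=F^n_{s,t}(z)$, $|\ell_j|\le\eta_n$ and $\Im w_j\ge y_0$. The sequence $(w_j)$ fails to be the orbit of $z$ by the errors
\[
e_j=\varphi_{x_j}(w_{j-1})-w_j=
\begin{cases}
g(w_{j-1}-x_j)-g(z_{j-1}-x_j)&\text{if }|x_j|\le n,\\
g(w_{j-1}-x_j)-\frac1{2x_j}&\text{if }|x_j|>n.
\end{cases}
\]
For every $u\in\HH$, Schwarz--Pick gives $\rho(\varphi_{x_j}(u),w_j)\le\rho(u,w_{j-1})+|e_j|/y_0$. Applying this along the true orbit of $z$, we get
\[
\rho\big(F^m_{s,t}(z),F^n_{s,t}(z)\big)\le\frac1{y_0}\Big(|\ell_k|+\sum_{j}|e_j|\Big).
\]
Suppose that all the $z_j$ lie in a compact set $L\subset\HH$. Then \eqref{eq:far}, applied on $L+[-\eta_0,\eta_0]$, bounds $|e_j|$ by $C\eta_n/x_j^2$ in the first case and by $C/x_j^2$ in the second. Summing,
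\begin{equation}\label{eq:hyperbolic}
\rho\big(F^m_{s,t}(z),F^n_{s,t}(z)\big)\le C(L,y_0,\eta_0)\,\eta_n .
\end{equation}

We use this twice. For $n=0$ all the $z_j$ equal $z$, so we may take $L=K$. Thus every $F^m_{s,t}(z)$ lies in a fixed closed hyperbolic neighbourhood $K'$ of $K$, which is compact. For general $n$, each $z_j$ has the form $F^n_{r,t}(z)$, so we may take $L=K'$. The hyperbolic and Euclidean distances are comparable on $K'$, so \eqref{eq:hyperbolic} is the required bound. The proof for $\tilde F$ is identical, with $z_j$ of the form $\tilde F^n_{s,r}(z)$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{theorem}\label{thm:unique}
There is at most one backward $\mathrm{SHL}(0)$ process and at most one $\mathrm{SHL}(0)$ process.
\end{theorem}

By the measurability requirement, either process is almost surely a function of $A$. It therefore suffices to compare solutions driven by the same $A$.

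\begin{proof}[Proof for the backward process]
Fix $z$ and $T$, and let $D_t$ be the distance between the values at $(t,z)$ of two solutions of \eqref{eq:backward}. Up to time $T$ both trajectories stay in a compact subset of $\HH$. So \eqref{eq:far} gives, with a random constant $C$,
\[
D_t\le C\sum_{(s,x)\in A_t}\frac{D_{s-}}{x^2}\qquad(t\le T).
\]
Iterating $k$ times produces a sum over $k$-tuples of points with strictly decreasing times. Hence $D_t\le\frac{(C\eta_0)^k}{k!}\sup_{s\le T}D_s$, which tends to $0$.
\end{proof}

This is the statement of \cite[Theorem 3.1]{BPT}, where the forward process is handled by an appeal to time reversal. For completeness we prove the forward case directly. The point is that distant slits contribute little to \eqref{eq:forward}.

\begin{lemma}\label{lem:tail}
Let $(A,H)$ satisfy Definition \ref{def:forward}. For $n\ge1$ let $W^n:[0,T]\to\HH$ be a step function determined by $A_{T,n}$. Assume that almost surely one compact subset of $\HH$ contains the ranges of all the $W^n$. Put
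\[
R^{n,m}_t=\sum_{(s,x)\in A_{t,m}\setminus A_{t,n}}\big[H_{s-}(\varphi_x(W^n_s))-H_{s-}(W^n_s)\big].
\]
Then $\sup_{m\ge n}\prob(\sup_{t\le T}|R^{n,m}_t|>\epsilon)\to0$ as $n\to\infty$, for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $h_s=H'_{s-}(W^n_s)$. By Taylor's formula and Lemma \ref{lem:slit} there is a finite random variable $B$, the same for all $n$ and $m$, such that $|h_s|\le B$ and each summand is within $B/x^2$ of $h_s/(2x)$.

Condition on $A_{T,n}$. The points with $|x|>n$ are still Poisson, and $h$ is predictable. For a constant $b$, the sum of $h_s\mathbf 1_{\{|h_s|\le b\}}/(2x)$ over $A_{t,m}\setminus A_{t,n}$ is then a martingale in $t$, since $1/x$ is odd. Its second moment is at most $b^2T/(2n)$. By Doob's inequality,
\[
\prob\Big(\sup_{t\le T}|R^{n,m}_t|>\epsilon\Big)\le\prob(B>b)+\prob(b\eta_n>\epsilon/2)+\frac{2b^2T}{n\epsilon^2}.
\]
Let $n\to\infty$ and then $b\to\infty$.
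\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for the forward process]
Let $(A,H)$ satisfy Definition \ref{def:forward}. First apply Lemma \ref{lem:tail} with $W^n\equiv z$. It shows that a subsequence of the partial sums in \eqref{eq:forward} almost surely converges uniformly on $[0,T]$. Comparing jumps, for $z$ in a countable dense set, we obtain
\begin{equation}\label{eq:jump}
H_s=H_{s-}\circ\varphi_x\qquad\text{for all }(s,x)\in A_T .
\end{equation}

Next take $W^n_s=F^n_{s,T}(z)$, which is allowed by Proposition \ref{prop:compare}. Let $(t_j,x_j)$, $1\le j\le k$, be the points of $A_{T,n}$ in order of time. Put $t_0=0$, $t_{k+1}=T$ and $w_j=W^n_{t_j}$; almost surely $t_k<T$. We claim that
\[
H_{t_j}(w_j)-H_{t_{j-1}}(w_{j-1})=\lim_{m\to\infty}\big(R^{n,m}_{t_j}-R^{n,m}_{t_{j-1}}\big)\qquad(1\le j\le k+1).
\]
To see this, take the increment of \eqref{eq:forward} over $(t_{j-1},t_j]$ at the point $w_{j-1}$. For $j=k+1$ this is the claim, since $w_{k+1}=w_k=z$. For $j\le k$ there is one term with $|x|\le n$, and by \eqref{eq:jump} it is the jump at $t_j$. Removing it leaves $H_{t_j-}(w_{j-1})-H_{t_{j-1}}(w_{j-1})$ on the left. As $w_{j-1}=\varphi_{x_j}(w_j)$, \eqref{eq:jump} gives $H_{t_j-}(w_{j-1})=H_{t_j}(w_j)$, and the claim follows.

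Summing over $j$ yields $H_T(z)-F^n_T(z)=\lim_mR^{n,m}_T$. By Lemma \ref{lem:tail}, $H_T(z)$ is the limit in probability of $F^n_T(z)$. Countably many pairs $(T,z)$ determine $H$, so $H$ is unique.
\end{proof}

\section{Construction of the process}\label{sec:construct}

\begin{theorem}\label{thm:exist}
Almost surely $F^n$ and $\tilde F^n$ converge uniformly on compact subsets of $[0,\infty)\times\HH$. Their limits $F$ and $\tilde F$ satisfy Definitions \ref{def:forward} and \ref{def:backward}. Moreover, for every $T$ and every compact $K\subset\HH$,
\begin{equation}\label{eq:L2}
\ev\Big[\sup_{t\le T}\sup_{z\in K}|\tilde F^n_t(z)-\tilde F_t(z)|^2\Big]\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
Work on the event that Lemma \ref{lem:eta} holds for all integers $T$. By Proposition \ref{prop:compare}, $F^n_{s,t}$ and $\tilde F^n_{s,t}$ converge to holomorphic maps $F_{s,t}$ and $\tilde F_{s,t}$. The error is $O(\eta_n)$, uniformly for $s\le t\le T$ and on compact subsets of $\HH$.

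The limits $F_t=F_{0,t}$ and $\tilde F_t=\tilde F_{0,t}$ are c\`adl\`ag by uniform convergence. They and their left limits satisfy $\Im f(z)\ge\Im z$, so they are nonconstant and belong to $\CZ$ by Hurwitz's theorem. The identities $F_t=F_s\circ F_{s,t}$ and $\tilde F_t=\tilde F_{s,t}\circ\tilde F_s$ pass to the limit, which gives the measurability requirements.

By telescoping,
\begin{align*}
F^n_t(z)&=z+\sum_{(s,x)\in A_{t,n}}\big[F^n_{s-}(\varphi_x(z))-F^n_{s-}(z)\big],\\
\tilde F^n_t(z)&=z+\sum_{(s,x)\in A_{t,n}}g\big(\tilde F^n_{s-}(z)-x\big).
\end{align*}
Replace $F^n_{s-}$ by $F_{s-}$ and $\tilde F^n_{s-}$ by $\tilde F_{s-}$ in these sums. By \eqref{eq:far} the second sum changes by $O(\eta_n\eta_0)$. For the first, Cauchy's estimate gives $(F_{s-}-F^n_{s-})'=O(\eta_n)$ on the convex compact set $\{w:|w-z|\le1,\ \Im w\ge\Im z\}$. This set contains $z$ and every $\varphi_x(z)$, and $|\varphi_x(z)-z|\le C(1\wedge|x|^{-1})$. So the first sum changes by $O(\eta_nV_n)$. Both changes tend to $0$, which proves \eqref{eq:forward} and \eqref{eq:backward} for all $t$ and $z$ at once.

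It remains to prove \eqref{eq:L2}, which is not used later. By uniform integrability, a fourth moment bound suffices. As in \cite{BPT}, split $Z_t=\tilde F^n_t(z)$ into a martingale and a drift:
\[
Z_t=z+M_t+\int_0^tb_n(Z_s)\,ds,\qquad b_n(w)=\int_{-n}^ng(w-x)\,dx .
\]
We have $|b_n'(w)|=|g(w+n)-g(w-n)|\le2$, and $b_n(i)$ is bounded in $n$ by \eqref{eq:far} and the oddness of $1/x$. Thus $|b_n(w)|\le C+2|w|$, and Gronwall's lemma gives
\[
\sup_{t\le T}|Z_t|\le e^{2T}\Big(|z|+CT+\sup_{t\le T}|M_t|\Big).
\]
Here $M$ is the compensated Poisson integral of $h(s,x)=g(Z_{s-}-x)\mathbf 1_{\{|x|\le n\}}$. Kunita's inequality \cite[Theorem 4.4.23]{Applebaum} states that
\[
\ev\sup_{t\le T}|M_t|^4\le C\,\ev\bigg[\Big(\int_0^T\!\!\int_\R|h|^2\,dx\,ds\Big)^2+\int_0^T\!\!\int_\R|h|^4\,dx\,ds\bigg],
\]
and both integrals are at most $4T$ by Lemma \ref{lem:slit}(i). So $\ev\sup_{t\le T}|\tilde F^n_t(z)|^4$ is bounded in $n$, locally uniformly in $z$. For holomorphic $f$, the mean value inequality bounds $\sup_K|f|^4$ by a constant times the integral of $|f|^4$ over a compact neighbourhood of $K$. Hence $\sup_n\ev\sup_{t\le T}\sup_K|\tilde F^n_t|^4<\infty$, and Fatou's lemma gives the same bound for $\tilde F$.
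\end{proof}

Theorems \ref{thm:unique} and \ref{thm:exist} prove Theorem \ref{thm:main}(i).

\section{Particle size}\label{sec:size}

Define the weight
\[
\psi(y)=
\begin{cases}
4/y&\text{if }0<y<2,\\
1+1/y&\text{if }y\ge2.
\end{cases}
\]

\begin{lemma}\label{lem:pointwise}
Let $z\in\HH$, $y=\Im z$ and $v=\Im\varphi(z)$. Then
\[
|\varphi'(z)|^2\,\frac{\psi(v)}{\psi(y)}\le1+\lambda(y)\Re g'(z),
\]
where $\lambda(y)=1$ for $y<2$ and $\lambda(y)=2$ for $y\ge2$.
\end{lemma}

\begin{proof}
Note that $\varphi'(z)=z/\varphi(z)=1+g'(z)$.

Suppose that $y<2$. Then $v<3$, so $\psi(v)\le4/v$ and $\psi(v)/\psi(y)\le y/v$. Write $a=\Re z$. By \eqref{eq:identities} and $v>y$,
\[
\Re\frac1{\varphi'(z)}=\Re\frac{\varphi(z)}z=\frac{(y/v)\,a^2+(v/y)\,y^2}{a^2+y^2}\ge\frac yv\ge\frac{\psi(v)}{\psi(y)}.
\]
Multiplying by $|\varphi'(z)|^2$ turns the left side into $\Re\varphi'(z)=1+\Re g'(z)$.

Suppose that $y\ge2$. Then $|z|^2\ge y^2\ge y+1$, so by \eqref{eq:identities}
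\[
\frac{|g'(z)|^2}{|\varphi'(z)|^2}=\frac{|g(z)|^2}{|z|^2}\le\frac{v-y}{v(y+1)}=1-\frac{\psi(v)}{\psi(y)}.
\]
Therefore $|\varphi'(z)|^2\psi(v)/\psi(y)\le|\varphi'(z)|^2-|g'(z)|^2=1+2\Re g'(z)$.
\end{proof}

The term $\Re g'$ is a derivative, so it can be averaged exactly over the position of the slit.

\begin{theorem}\label{thm:derivative}
For all $t\ge0$ and $z\in\HH$ we have $\ev|F_t'(z)|^2\le\psi(\Im z)$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and let $S=\{z\in\HH:|\Re z|\le n\}$. By \eqref{eq:identities}, $\Re\varphi_x(z)$ lies between $\Re z$ and $x$. This has two consequences for $z\in S$. First, $\varphi_x(z)\in S$ whenever $|x|\le n$. Second, $\Re g(z+n)\le0\le\Re g(z-n)$, so that
\[
\int_{-n}^n\Re g'(z-x)\,dx=\Re g(z+n)-\Re g(z-n)\le0 .
\]
Let $X,X_1,X_2,\dots$ be independent and uniform on $[-n,n]$. Applying Lemma \ref{lem:pointwise} at $z-X$ and averaging, we obtain
\begin{equation}\label{eq:onestep}
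\ev\big[|\varphi_X'(z)|^2\,\psi(\Im\varphi_X(z))\big]\le\psi(\Im z)\qquad(z\in S).
\end{equation}

Put $f_k=\varphi_{X_1}\circ\cdots\circ\varphi_{X_k}$. We claim that $\ev|f_k'(z)|^2\le\psi(\Im z)$ for all $z\in S$. For $k=0$ this holds because $\psi\ge1$. For $k\ge1$, write $f_k=f_{k-1}\circ\varphi_{X_k}$ and condition on $X_k$. The chain rule, the induction hypothesis at $\varphi_{X_k}(z)\in S$, and \eqref{eq:onestep} give
\[
\ev|f_k'(z)|^2\le\ev\big[|\varphi_{X_k}'(z)|^2\,\psi(\Im\varphi_{X_k}(z))\big]\le\psi(\Im z).
\]

Given that $A_{t,n}$ has $k$ points, $F^n_t$ has the law of $f_k$. Hence $\ev|(F^n_t)'(z)|^2\le\psi(\Im z)$ once $n\ge|\Re z|$. Locally uniform convergence implies convergence of derivatives, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Almost surely no point of $A$ has time $t$. After $(t,0)$ is added, the finite compositions equal $F^n_t$ just before time $t$ and $F^n_t\circ\varphi$ at time $t$. Thus $\hat F_{t-}=F_t$ and $\hat F_t=F_t\circ\varphi$, and so $\Pi_t=F_t((0,i])$. By Minkowski's inequality and Theorem \ref{thm:derivative},
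\[
\ev\big[\length(\Pi_t)^2\big]^{1/2}\le\int_0^1\ev\big[|F_t'(iy)|^2\big]^{1/2}\,dy\le\int_0^1\frac{2}{\sqrt y}\,dy=4 .
\]
The diameter of a curve is at most its length. (So is the radius of the smallest disk containing it, which is the convention for $\diam$ in \cite{BPT}.) Markov's inequality now gives the tail bound.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:slit}}\label{app:slit}

\begin{proof}
(i) The imaginary part of $\varphi(z)^2=z^2-1$ is the first identity in \eqref{eq:identities}. The same equation gives $g(z)=-1/(\varphi(z)+z)$, and taking imaginary parts yields $v-y=(v+y)|g(z)|^2$. Hence $0<|g(z)|<1$ and $y<v<y+1$. Finally,
\begin{equation}\label{eq:joukowski}
2z=-g(z)-\frac1{g(z)},
\end{equation}
so $|z|\le1/|g(z)|$.

(ii) Let $R=\max_K|z|$ and $\zeta=z-x$. By \eqref{eq:joukowski} at $\zeta$,
\[
g(\zeta)-\frac1{2x}=-\frac z{2x\zeta}-\frac{g(\zeta)^2}{2\zeta}.
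\]
If $|x|\ge2R+1$, then $|\zeta|\ge|x|/2$, and the right side has modulus at most $R/x^2+4/|x|^3$. If $0<|x|<2R+1$, the left side has modulus at most $1+1/(2|x|)\le C/x^2$. This proves the first bound in \eqref{eq:far}.

For the second bound, apply the first on a compact neighbourhood in $\HH$ of the convex hull of $K$, and use Cauchy's estimate for the derivative of $z\mapsto g(z-x)-1/(2x)$. The last assertion follows from the first bound and $|g|<1$.
\end{proof}

\end{document}
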